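\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{boxed}
\newfloat{constr}{htb!}{lop}
\floatname{constr}{Construction}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\title{Optimal Designs and Sublinear-Time Decoding\\ for Non-adaptive Threshold Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Threshold group testing asks for a set of at most $d$ defectives among $n$ items. A test is positive if its pool holds at least $u$ defectives, negative if it holds at most $\ell$, and arbitrary otherwise. When the gap $g:=u-\ell-1$ is positive, known non-adaptive schemes use a number of tests that is exponential in $u$, and their decoders enumerate all $u$-subsets of the items. We remove each of these obstacles. For every fixed $g\ge1$, all $g<u\le d/2$ and $n\ge d^3$, the optimal number of tests that tolerates $e\ge d\log n$ errors is
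$\Theta\big(e\,(d^{g+1}/u^g+u^{g+1})\big)$,
with constants depending only on $g$. For $g=0$ it is $\Theta(e(d+u\log 2u))$. For arbitrary thresholds, gaps and noise levels we determine the optimum within a factor $\poly(d,\log n)$. For constant thresholds, we give a scheme with $O(d^{g+1}(e+d\log n))$ tests whose decoder reaches the best possible accuracy in time $\poly(d,e,\log n)$. We also give explicit designs with $d^{g+2}\,\mathsf{quasipoly}(\log n)$ tests, which save a factor $d$ over the earlier ones. These results address the questions of Cheraghchi on large thresholds, efficient decoding and explicit constructions.
\end{abstract}

\section{Introduction}

In combinatorial group testing, an unknown set $S$ of at most $d$ defective items has to be found in a population of size $n$. One may choose a pool of items and learn whether it meets $S$. The problem goes back to Dorfman \cite{Dor}. If all pools are fixed in advance and every $S$ must be handled, the number of tests lies, for large $n$, between $\Omega(d^2\log_d n)$ and $O(d^2\log n)$ \cite{DR,PR}.

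Damaschke \cite{Dam} proposed a model for tests of limited sensitivity. It has two integer thresholds $0\le\ell<u$. A pool with at least $u$ defectives tests positive, a pool with at most $\ell$ tests negative, and an adversary answers for the remaining pools. The \emph{gap} is $g:=u-\ell-1$. One has to assume $|S|\ge u$, and the best accuracy that can be guaranteed is $g$ false positives and $g$ false negatives.

Chen and Fu \cite{CF} reached this accuracy with $O(d^{u+1}\log(n/d))$ non-adaptive tests. Cheraghchi \cite{Che} showed that for constant thresholds it is the gap that governs the exponent. His randomized design has $O(d^{g+2}(\log d)\log(n/d))$ tests and tolerates $\Omega(d\log(n/d))$ wrong outcomes, and he proved the exponent $g+2$ optimal. Three of the questions in his paper are the following.
\begin{enumerate}
\item What happens when $u$, and possibly $g$, are large, say of order $d$? The constant hidden in his bound is about $(8u)^u$.
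\item Do designs with so few tests allow efficient reconstruction?
\item Can explicit constructions match the probabilistic bound? His use $d^{g+3}$ tests, up to lower-order factors.
\end{enumerate}

Later progress has mostly concerned the gap-free case. De Marco et al.\ \cite{DJKRS} showed that about $d^2u^{-1/2}\log(n/d)$ tests suffice when $|S|=d$ is known exactly, and proved a lower bound of order $\min\{(d/u)^2,n/u\}$. Chung, Matsumoto and Mazumdar \cite{CMM} study lower bounds for splitting systems, which are tied to the case $|S|=d=2u$. We do not consider the setting where $|S|$ is known. Efficient gap-free decoders appear in \cite{BKCE,BCV}. For $g>0$, the decoders of Chen and Fu and of Bui, Cheraghchi and Echizen \cite{BCE} take time at least $\binom nu$. A separate line of work treats random defective sets \cite{HMR,CHK,TMS}.

In this work we first determine how the number of tests depends on the thresholds. Put
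\begin{equation}\label{eq:PhiPsi}
\Phi:=\frac{d^{g+1}}{u^g},\qquad
\Psi:=\begin{cases}u^{g+1}&\text{if }g\ge1,\\ u\log 2u&\text{if }g=0.\end{cases}
\end{equation}
For a fixed gap, and at or above the noise level $e=d\log n$ that the design of \cite{Che} tolerates up to a constant factor, the optimal number of tests is $\Theta(e(\Phi+\Psi))$ (Theorem~\ref{thm:main}). So with a positive gap, raising the threshold at first \emph{reduces} the number of tests. The reduction continues up to $u\approx d^{(g+1)/(2g+1)}$. Beyond that point, sets of size close to $u$ become the hardest to tell apart. For arbitrary gaps, one sum of ratios of binomial coefficients gives the optimum within a factor $\poly(d,\log n)$. This sum is polynomial in $d$ exactly when the gap is bounded, and it is $2^{\Theta(d)}$ when $g=\Theta(d)$ (Corollary~\ref{cor:all}).

Without noise we prove the lower bound $\Omega(d^{g+2}/u^{g+1}+u^{g+2})$. For $g=0$, its first term exceeds the bound $(d/u)^2$ by a factor $u$. It matches our upper bound up to logarithmic factors when $u$ is polylogarithmic and when $u=\Omega(d^{(g+2)/(2g+2)})$. For the thresholds in between, our noiseless bounds are \emph{not} tight: they differ by a factor $O(u\log n)$.

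Next, for constant thresholds, we give a decoder that runs in time $\poly(d,e,\log n)$ and makes at most $g$ errors of each kind (Theorem~\ref{thm:decode}). To our knowledge it is the first worst-case decoder for a positive gap whose running time is sublinear in $n$. The difficulty is that the adversary may hide some defectives completely behind others, so no short list can be guaranteed to contain $S$. Our decoder instead finds a small family of sets, each certified to contain a defective, and extracts the answer from this family.

Finally, we obtain explicit designs from lossless condensers with exponent $g+2$ (Theorem~\ref{thm:explicit}). With optimal condensers they match the probabilistic bound up to a constant factor. Table~\ref{tab} summarizes the results.

\begin{table}
\caption{Bounds for a fixed gap $g$. ``Rnd'' and ``Exp'' mark randomized and explicit designs, and $T:=\exp(O((\log\log n)^3))$. The lower bound assumes $n\ge d^3$.}\label{tab}
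\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Number of tests & Threshold & Remarks\\ \hline\hline
$O(d^{u+1}\log(n/d))$ & constant & \cite{CF}; decoding time at least $\binom nu$\\
$O(d^{g+2}(\log d)\log(n/d))$ & constant & Rnd \cite{Che}; no efficient decoder given\\
$O(d^{g+3}\,T(\log d)\log n)$ & constant & Exp \cite{Che}\\ \hline\hline
$O(\Phi(e+d\log n)+\Psi(e+u\log n))$ & $u\le d/2$ & Rnd, Theorem~\ref{thm:main}\\
$O(d^{g+1}(e+dT))$ & constant & Exp, Theorem~\ref{thm:explicit}\\
$O(d^{g+1}(e+d\log n))$ & constant & Rnd, Theorem~\ref{thm:decode}; time $\poly(d,e,\log n)$\\ \hline\hline
$\Omega(\Phi(e+d/u)+\Psi e+u^{g+2})$ & $u\le d/2$ & Lower bound, Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{table}

Several tools are borrowed. Our lower bounds use Lubell's random ordering argument \cite{Lub} and the permanent lemma behind the Combinatorial Nullstellensatz \cite{Alon}. The idea of supplying $\ell$ defectives through an auxiliary pool, and of obtaining such pools from condensers, is from \cite{Che}. The decoder uses concatenated codes with independent random inner maps, as in Indyk, Ngo and Rudra \cite{INR}. Its certificates resemble Razborov's plucking of sunflowers \cite{Raz}, and its last step adapts the local search of \cite{CF}.

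Section~\ref{sec:prelim} fixes notation and quotes the results that we use. Section~\ref{sec:lower} defines threshold designs and proves the lower bounds. Section~\ref{sec:constr} contains the probabilistic and explicit constructions, Section~\ref{sec:decode} the decoder, and Section~\ref{sec:concl} the remaining problems.

\subsection{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]:=\{1,\dots,n\}$. Throughout,
\[k:=g+1=u-\ell .\]
We identify each row of a measurement matrix with its pool $R\subseteq[n]$. A pool of \emph{density} $p$ is a random set that contains each item independently with probability $p$. The \emph{buckets} of a map on $[n]$ are the preimages of single values.

\begin{defn}
Maps $f_1,\dots,f_D\colon[n]\to[Q]$ form a \emph{$(K,\eps)$-condenser} if
$\sum_{j}(|X|-|f_j(X)|)\le\eps KD$ for every $X\subseteq[n]$ with $|X|\le K$.
\end{defn}

A strong lossless condenser for entropy $\log K$, with error $\eps$ and $D$ seeds, has this property. For $|X|=K$ this follows by comparing support sizes, and the sum can only decrease when $X$ shrinks.

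\begin{thm}[\cite{CRVW}; see also \cite{Che}]\label{thm:CRVW}
For every constant $\eps>0$ there is an integer $\gamma$ with the following property. For all powers of two $K\le n$, there is an explicit $(K,\eps)$-condenser with $Q=\gamma K$ and $D=\exp(O((\log\log n)^3))$. Non-constructively, $D=O(\log n)$ suffices.
\end{thm}

\begin{thm}[\cite{PR}]\label{thm:PR}
Given $n$ and $\delta\in(0,1/2)$, one can construct in time $\poly(n,1/\delta)$ a list of $O(\delta^{-1}\log(n/\delta))$ maps from $[n]$ to a set of size $O(1/\delta)$, such that any two items collide under at most a $\delta$ fraction of the maps.
\end{thm}

\begin{thm}[\cite{GS}]\label{thm:GS}
Given $M$ points of $\F_q^2$, one can list in time $\poly(M,q)$ all polynomials of degree less than $r$ whose graphs contain more than $\sqrt{rM}$ of the points.
\end{thm}

\section{Threshold designs and lower bounds}\label{sec:lower}

The following is the notion of design from \cite{Che}, stated in terms of pools.

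\begin{defn}
A pool $R$ \emph{separates} $S$ and $S'$ if one of $|R\cap S|$ and $|R\cap S'|$ is at least $u$ and the other is at most $\ell$. The sets $S,S'$ are \emph{distinguishable} if both have size between $u$ and $d$ and $\max\{|S\setminus S'|,|S'\setminus S|\}\ge k$. A matrix with $n$ columns is a \emph{$(d,e;u,g)$-threshold design} if every distinguishable pair is separated by more than $e$ rows. The least number of rows of such a matrix is denoted by $m(n,d,e;u,g)$.
\end{defn}

Such a design determines $S$ up to $g$ false positives and $g$ false negatives, even when $\lfloor e/2\rfloor$ outcomes are wrong. If $S,S'$ are distinguishable and $|S|\ge|S'|$, then $|S\setminus S'|\ge k$.

\subsection{A bound from random orderings}

The quantity that controls the number of tests is
\begin{equation}\label{eq:w}
\Lambda:=\sum_{s=u}^d w_s,\qquad
w_s:=\frac{\binom{s+k-1}{u-1}}{\binom{s-k}{\ell}}
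=\prod_{i=0}^{g}\frac{s+i}{s-u+1+i}\;\prod_{i=1}^{g}\frac{s-i}{u-i}.
\end{equation}

\begin{lem}\label{lem:chain}
If $g<u\le d$ and $n\ge d+k$, then $m(n,d,e;u,g)\ge(e+1)\Lambda/2$.
\end{lem}

\begin{proof}
Order the items uniformly at random. For $u\le s\le d$, put $\tau:=s+k$. Let $C$ consist of the first $s-k$ items, $I$ of the next $k$, and $J$ of the $k$ after those. Then $C\cup I$ and $C\cup J$ are distinguishable. Let $\pi_s(R)$ be the probability that a fixed pool $R$ separates them.

Separation occurs exactly when $|R\cap C|=\ell$ and $R$ contains one of $I,J$ and misses the other. Let $E_\tau$ be the event that exactly $u$ of the first $\tau$ items lie in $R$. Let $F_\tau$ be the event that the $\tau$th item is the $u$th member of $R$ in the ordering. Given $E_\tau$, the positions of the $u$ members are uniformly distributed. Hence $\Pr[F_\tau]=(u/\tau)\Pr[E_\tau]$ and
\[
\pi_s(R)=\frac{2\binom{s-k}{\ell}}{\binom{\tau}{u}}\Pr[E_\tau]=\frac{2\Pr[F_\tau]}{w_s}.
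\]
The events $F_\tau$ are disjoint, so $\sum_s w_s\pi_s(R)\le2$. Now sum over the rows of a design, and use that $\sum_R\pi_s(R)\ge e+1$ for every $s$.
\end{proof}

\begin{prop}\label{prop:size}
We always have $\Lambda\ge\max\{2^g,(d/k)^{g/2}\}$. If $g$ is fixed and $d\ge2u$, then $\Lambda=\Omega(\Phi+\Psi)$.
\end{prop}

\begin{proof}
By \eqref{eq:w}, $w_s\ge(s/u)^g$ and $w_u=\binom{u+g}{k}\ge\max\{2^g,(u/k)^k\}$. In particular $w_uw_d\ge(d/k)^g$, which gives the first claim.

If $d\ge 2u$, the terms with $s\ge d/2$ contribute at least $(d/2)(d/2u)^g=\Omega(\Phi)$. For $g\ge1$ we have $w_u=\Omega(\Psi)$. For $g=0$ we have $w_s=s/(s-u+1)$, so the terms with $s\le2u$ contribute $\Omega(u\log2u)$.
\end{proof}

\subsection{Bounds for the noiseless case}

When $e$ is small one can do better, because a few separating rows can be disabled by adding defectives. Adding a defective may also move another row to its threshold. We therefore choose the added items all at once, by an algebraic argument.

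\begin{thm}\label{thm:null}
If $d\ge4u$ and $n\ge d^3$, then $m(n,d,0;u,g)>\frac d8\left(\frac{d}{2u}\right)^{k}$.
\end{thm}

\begin{proof}
Suppose that a design has $m\le(d/8)(d/2u)^k$ rows. Put $\tau:=\lceil d/2\rceil$, and choose disjoint random sets $S_0$ and $I$ of sizes $\tau-k\ge u$ and $k$. Call a row $R$ \emph{live} if $I\subseteq R$ and $|R\cap(S_0\cup I)|\le u$.

Conditioning on $S_0\cup I$ shows that a row is live with probability at most $\binom uk/\binom\tau k\le(2u/d)^k$. So more than $d/2$ rows are live with probability at most $1/4$. A row with $|R|<d$ is live with probability at most $(d/n)^k\le d^{-2k}$, and $m\le d^{2k}/8$. Hence we can fix $S_0$ and $I$ so that the live rows $R_1,\dots,R_t$ satisfy $t\le\lfloor d/2\rfloor$ and $|R_i|\ge d$ for all $i$.

Each live row has at least $\lfloor d/2\rfloor$ items outside $S_0\cup I$. Choose distinct items $x_i\in R_i\setminus(S_0\cup I)$. Let $a_{ij}$ be $1$ if $x_j\in R_i$ and $0$ otherwise, and define
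\[
P(y_1,\dots,y_t):=\prod_{i=1}^t\Big(|R_i\cap S_0|-\ell+\sum_{j=1}^t a_{ij}y_j\Big).
\]
Every monomial of $P$ other than $y_1\cdots y_t$ omits a variable. Therefore the alternating sum $\sum_{y\in\{0,1\}^t}(-1)^{t-|y|}P(y)$ equals the coefficient of $y_1\cdots y_t$, which is the permanent of $(a_{ij})$. This matrix is nonnegative and has ones on the diagonal, so its permanent is positive. Thus $P(y)\neq0$ for some $y\in\{0,1\}^t$.

Let $S':=S_0\cup\{x_j:y_j=1\}$ and $S:=S'\cup I$. Both sets have size between $u$ and $\tau+t\le d$, so they are distinguishable. A row that separates them contains $I$ and exactly $\ell$ items of $S'$. Such a row is live, and its factor of $P$ vanishes at $y$. This is a contradiction.
\end{proof}

The proof does not need the rows to share a threshold. With $\ell$ replaced by $\ell_i$ in the $i$th factor, it applies when every test chooses its own upper threshold not exceeding $u$. For $g=0$ this is the model of \cite{TMS}.

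The next bound comes from sets of size exactly $u$. For $g=0$ it is a form of the classical quadratic bound, applied to the complements of the pools.

\begin{lem}\label{lem:boundary}
If $g$ is fixed, $g<u\le d$ and $n\ge d^3$, then $m(n,d,0;u,g)=\Omega(u^{g+2})$ as $u$ grows.
\end{lem}

\begin{proof}
We may assume $\ell\ge1$. Put $r:=\lfloor\ell/2\rfloor$, and suppose that a design has
\[
m\le\min\Big\{\tfrac{\ell}{16}\tbinom{r+2k}{k},\ \tfrac18\tbinom nk\Big\}
\]
rows. The right side is $\Omega(u^{k+1})$, so it suffices to reach a contradiction.

Choose disjoint random sets $C_0,I,J$ of sizes $r,k,k$. Call a row live if it contains $C_0$ and one of $I,J$, and misses the other. A row is live with probability at most $2/\binom{r+2k}{k}$. A row that omits exactly $k$ items of $[n]$ is live with probability at most $2/\binom nk$. By Markov's inequality, we can fix the three sets so that at most $\ell/2$ rows are live and each live row omits an item outside $C_0\cup I\cup J$.

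Extend $C_0$ to a set $C$ of size $\ell$, disjoint from $I\cup J$, that contains such an item for every live row. A row that separates $C\cup I$ and $C\cup J$ must be live and must contain $C$. There is no such row.
\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Probabilistic upper bounds}

The analysis in \cite{Che} asks for a pool that avoids all of $S'\setminus S$. When $u$ is large, a pool dense enough to reach the threshold does so with a probability that can be exponentially small in $u$. A symmetry argument removes this requirement.

\begin{lem}\label{lem:sep}
Let $S,S'$ be distinguishable, with $s:=|S|\ge|S'|$. A pool of density $p$ separates them with probability at least
\[
p^k(1-p)^k\,\Pr[\Bin(s-k,p)=\ell].
\]
\end{lem}

\begin{proof}
We bound the probability that $|R\cap S|\ge u$ and $|R\cap S'|\le\ell$. Adding fictitious items to $S'$ only lowers it, so assume $|S'|=s$. Choose $k$-sets $I\subseteq S\setminus S'$ and $J\subseteq S'\setminus S$. With probability $p^k(1-p)^k$, the pool contains $I$ and misses $J$. This event is independent of the pair
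\[X:=|R\cap(S\setminus I)|,\qquad X':=|R\cap(S'\setminus J)|.\]
Both variables have the distribution $\Bin(s-k,p)$. So, however they are correlated,
\[
\Pr[X\ge\ell,\ X'\le\ell]\ge\Pr[X\ge\ell]-\Pr[X'>\ell]=\Pr[X=\ell].\qedhere
\]
\end{proof}

Suppose that a random pool separates each distinguishable pair of sets of size at most $t$ in some collection with probability at least $\pi$. By the Chernoff bound and a union bound over at most $(n+1)^{2t}$ pairs,
\begin{equation}\label{eq:union}
O\big((e+t\log n)/\pi\big)
\end{equation}
independent pools separate each of these pairs more than $e$ times, with high probability.

\begin{coro}\label{cor:all}
For all $g<u\le d$, $n\ge d+k$ and $e\ge0$,
\[
(e+1)\Lambda/2\ \le\ m(n,d,e;u,g)\ \le\ O\big(\Lambda\, d^2(e+d\log n)\big),
\]
with an absolute constant. In particular, let $e=0$ and $n=\poly(d)$. Then the optimal number of tests is polynomial in $d$ if and only if $g$ is bounded, and it is $2^{\Theta(d)}$ if $g=\Theta(d)$.
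\end{coro}

\begin{proof}
The lower bound is Lemma~\ref{lem:chain}. For pairs whose larger set has size $s$, put $\tau:=s+k\le2d$ and use density $p:=u/\tau$. Since $u$ is a mode of $\Bin(\tau,p)$, the probability in Lemma~\ref{lem:sep} is
\[
\binom{s-k}{\ell}p^u(1-p)^{\tau-u}\ \ge\ \frac{\binom{s-k}{\ell}}{(\tau+1)\binom\tau u}\ =\ \frac{u}{\tau(\tau+1)w_s}.
\]
Summing \eqref{eq:union} over $s$ gives the upper bound. The last statement follows from Proposition~\ref{prop:size} and the bound $w_s\le\min\{4^d,(2d)^{2k}\}$.
\end{proof}

Using separate rows for every $s$ is wasteful, because one pool is useful for many sizes. Construction~\ref{con:prob} draws the density itself at random, from a distribution that serves all sizes in a dyadic range equally well.

\begin{constr}
\caption{Threshold designs for arbitrary thresholds.}\label{con:prob}
\begin{itemize}
\item \emph{Given:} Integers $n,d,e,u,g$. Put $\mu:=\ell+1$.
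\item \emph{Output:} A matrix with one group of rows for each $\sigma\in\{u,2u,4u,\dots\}$ with $\sigma\le d$.
\item \emph{Construction:} Let $a_\sigma:=\mu/(8\sigma)$. Let $b_u:=1-1/(4\mu)$, and $b_\sigma:=\min\{8\mu/\sigma,7/8\}$ for $\sigma\ge2u$. Put
\[Z_\sigma:=\int_{a_\sigma}^{b_\sigma}(p(1-p))^{-k}\,dp .\]
The group of $\sigma$ has $\Theta(\sigma Z_\sigma(e+\sigma\log n))$ independent rows. For each row, draw $p\in[a_\sigma,b_\sigma]$ with probability density $(p(1-p))^{-k}/Z_\sigma$, and then draw a pool of density $p$.
\end{itemize}
\end{constr}

\begin{thm}\label{thm:main}
Fix $g\ge0$. For all $g<u\le d/2$, $n\ge d^3$ and $e\ge0$,
\[
\Omega\big(\Phi(e+d/u)+\Psi e+u^{g+2}\big)\ \le\ m(n,d,e;u,g)\ \le\ O\big(\Phi(e+d\log n)+\Psi(e+u\log n)\big),
\]
where $\Phi,\Psi$ are as in \eqref{eq:PhiPsi} and the constants depend only on $g$. In particular, if $e\ge d\log n$, then
\[
m(n,d,e;u,g)=\Theta\big(e(\Phi+\Psi)\big).
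\]
\end{thm}

\begin{proof}
The lower bound $\Omega(e(\Phi+\Psi))$ follows from Lemma~\ref{lem:chain} and Proposition~\ref{prop:size}. The term $u^{g+2}$ is Lemma~\ref{lem:boundary}. The term $\Phi d/u$ is Theorem~\ref{thm:null} if $d\ge4u$, and it is $O(u^{g+2})$ otherwise.

For the upper bound, take a distinguishable pair whose larger set has size $s\in[\sigma,2\sigma)$. Put $N:=s-k\ge\ell$. Let $U$ be the $\mu$th smallest of $N+1$ independent uniform points of $[0,1]$. Its density at $p$ is $(N+1)\Pr[\Bin(N,p)=\ell]$, and its mean is $\mu/(N+2)$. By Lemma~\ref{lem:sep}, a row in the group of $\sigma$ separates the pair with probability at least
\begin{equation}\label{eq:beta}
\frac1{Z_\sigma}\int_{a_\sigma}^{b_\sigma}\Pr[\Bin(N,p)=\ell]\,dp=\frac{\Pr[a_\sigma\le U\le b_\sigma]}{(N+1)Z_\sigma}.
\end{equation}
We bound both tails of $U$ by Markov's inequality.
\begin{itemize}
\item If $U<a_\sigma$, then at least $\mu$ points lie below $a_\sigma$. This has probability at most $(N+1)a_\sigma/\mu\le1/4$.
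\item If $U>1-c$, then at least $N+1-\ell$ points lie above $1-c$. This has probability at most $c(N+1)/(N+1-\ell)$. The ratio $(N+1)/(N+1-\ell)$ is always at most $\mu$, and it is at most $2$ if $\sigma\ge2u$.
\item If $\sigma\ge2u$, then $N+2>\sigma/2$, so $\Pr[U>8\mu/\sigma]\le1/4$.
\end{itemize}
The last two items give $\Pr[U>b_\sigma]\le1/4$ for every $\sigma$. So \eqref{eq:beta} is at least $1/(4\sigma Z_\sigma)$. By \eqref{eq:union}, Construction~\ref{con:prob} outputs a design with high probability.

It remains to count the rows. Note that $u/k\le\mu\le u$. For $\sigma\ge2u$,
\[Z_\sigma\le(8/a_\sigma)^k\cdot8\mu/\sigma=O((\sigma/u)^g).\]
These groups have $O(\Phi(e+d\log n))$ rows in total, by a geometric sum. For $\sigma=u$ we have $a_u\ge1/(8k)$, and so
\[Z_u=O\Big(1+\int_{1/(4\mu)}^{1}x^{-k}\,dx\Big)=O(\Psi/u).\]
This group has $O(\Psi(e+u\log n))$ rows.
\end{proof}

\subsection{Explicit constructions}

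For the rest of the paper $u$ is a constant, and hidden constants may depend on it.

The explicit designs of \cite{Che} take the union of every pool that supplies $\ell$ defectives with every pool that isolates $k$ further ones. This product costs an extra factor $d$. A constant fraction of the pools of the first kind work, and nearly all positions of a good code provide a pool of the second kind. It is therefore enough to match the two lists one to one.

\begin{lem}\label{lem:regular}
There are constants $\eps,\beta>0$ with the following property. From a $(K,\eps)$-condenser with $D$ maps and $Q=\gamma K$, where $\gamma$ is as in Theorem~\ref{thm:CRVW}, one can compute a list $\cW_K$ of $O(KD)$ pools such that the following holds. Whenever $A\subseteq X$, $|X|\le K$ and $|A|\ge\max\{\ell,K/(4u)\}$, at least a $\beta$ fraction of the pools meet $X$ in exactly $\ell$ items, all of which lie in $A$.
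\end{lem}

\begin{proof}
If $\ell=0$, take the single pool $\emptyset$. Otherwise let $\eps:=1/(32u^2)$ and $b:=32u^2\gamma$. Split the buckets of each $f_j$ into blocks of $b$ buckets, the last block possibly smaller. Let $\cW_K$ list all unions of $\ell$ buckets from one block. It has at most $2^bQD$ entries.

At least half of the maps satisfy $|X|-|f_j(X)|\le2\eps K$. Fix such a map. At most $4\eps K$ items of $X$ share their bucket with another item of $X$. Call a bucket \emph{good} if it contains exactly one item of $X$ and that item is in $A$. If $4\eps K<1$, there are $|A|$ good buckets. Otherwise $K\ge8u^2$, and there are at least $K/(4u)-K/(8u^2)\ge K/(8u)\ge\ell$ of them. In both cases there are at least $\max\{\ell,K/(8u)\}$ good buckets.

We claim that at least $K/(16ub)$ blocks contain $\ell$ good buckets. If $Q\le b$, there is a single block and $K\le b$, so the claim holds. Otherwise there are at most $2Q/b$ blocks. Those with fewer than $\ell$ good buckets hold at most $2\ell Q/b\le K/(16u)$ good buckets in total, and the claim follows.

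Each such block yields a pool with the required property. So we may take $\beta:=1/(32ub\gamma2^b)$.
\end{proof}

\begin{constr}
\caption{Threshold designs from lossless condensers.}\label{con:exp}
\begin{itemize}
\item \emph{Given:} For each power of two $K$ with $2\le K<4d$, the list $\cW_K$ of Lemma~\ref{lem:regular}, and the list of maps of Theorem~\ref{thm:PR} for $\delta:=\beta/(8kK)$.
\item \emph{Output:} A matrix with one group of rows for each $K$.
\item \emph{Construction:} Let $N$ be the largest of $\lceil4(e+1)/\beta\rceil$ and the lengths of the two lists. Repeat both lists cyclically to obtain pools $W_1,\dots,W_N$ and maps $h_1,\dots,h_N$. For every $j\in[N]$ and every set $T$ of between $1$ and $k$ values of $h_j$, include the row $W_j\cup h_j^{-1}(T)$.
\end{itemize}
\end{constr}

\begin{thm}\label{thm:explicit}
With condensers of $D$ maps each, Construction~\ref{con:exp} outputs a $(d,e;u,g)$-threshold design with $O(d^{g+1}(e+d\log n+dD))$ rows. In particular, one can construct in time $\poly(n,e)$ a design with
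\[O\big(d^{g+1}e+d^{g+2}\exp(O((\log\log n)^3))\big)\]
rows. Optimal condensers give $O(d^{g+1}(e+d\log n))$ rows.
\end{thm}

\begin{proof}
By adding dummy columns, we may assume that $n$ is a power of two and $n\ge4d$. The group of $K$ has $O(K^k(e+K\log n+KD))$ rows, and these numbers sum to the stated bound.

Let $S,S'$ be distinguishable with $s:=|S|\ge|S'|$, and choose $K$ with $2s\le K<4s$. Fix a $k$-set $I\subseteq S\setminus S'$, and put $A:=S\setminus I$ and $X:=A\cup S'$. Then $|X|\le K$ and $|A|=s-k\ge\ell$. If $\ell\ge1$, then also $|A|\ge s\ell/u\ge K/(4u)$. So a $\beta$ fraction of $\cW_K$ meets $X$ in exactly $\ell$ items, all in $A$. This is also true, trivially, for $\ell=0$.

At most a $kK\delta=\beta/8$ fraction of the maps make an item of $I$ collide with an item of $X$. Cyclic repetition changes each of these two fractions by a factor of at most $2$. Hence there are at least $\beta N/4>e$ indices $j$ for which $W_j$ has the above property and $h_j$ has no such collision. For each of them, the row $W_j\cup h_j^{-1}(h_j(I))$ contains exactly $u$ items of $S$ and at most $\ell$ items of $S'$.
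\end{proof}

\section{Reconstruction in the presence of gaps}\label{sec:decode}

This section proves the following.

\begin{thm}\label{thm:decode}
Fix $u>g\ge0$. There is a randomized construction of a matrix with $O(d^{g+1}(e+d\log n))$ rows, and a deterministic decoder with running time $\poly(d,e,\log n)$, such that the following holds with probability at least $0.99$ over the construction. For every $S$ with $u\le|S|\le d$, every behavior of the tests inside the gap, and every corruption of at most $e$ outcomes, the decoder outputs a set $X$ with $|X\setminus S|\le g$ and $|S\setminus X|\le g$.
\end{thm}

By Theorem~\ref{thm:main}, the number of rows is optimal when $e\ge d\log n$ and $n\ge d^3$. The decoder stores tables of size $\poly(d,e,\log n)$ and does not need the rest of the matrix. Throughout this section, $s:=|S|$.

\subsection{Certificates}

\begin{defn}
A family $\cC$ of sets of size at most $k$ is a \emph{certificate family} for $S$ if every member of $\cC$ meets $S$, and every $k$-subset of $S$ contains a member of $\cC$.
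\end{defn}

\begin{lem}\label{lem:local}
From a certificate family $\cC$ for $S$, one can compute in time $\poly(|\cC|,s,\log n)$ a set $X$ with $|X\setminus S|\le g$ and $|S\setminus X|\le g$.
\end{lem}

\begin{proof}
Let $Y$ be the union of the members of $\cC$. Let $Y^+$ consist of $Y$ and $\min\{g,n-|Y|\}$ further items. Call a set \emph{closed} if each of its $k$-subsets contains a member of $\cC$. Every subset of $S$ is closed. A closed set has at most $g$ items outside $S\cap Y$, since every member of $\cC$ meets $S\cap Y$. Exchanging an item outside $Y$ for another item outside $Y$ preserves closedness.

Start with $X=\emptyset$. As long as possible, replace $X$ by a larger closed subset of $Y^+$ that is obtained by deleting at most $g$ items and inserting at most $k$. Each step takes polynomial time, and there are at most $s+g$ steps.

At the end, let $X_0:=X\cap S\cap Y$, so that $|X\setminus X_0|\le g$. Suppose that $S\setminus X_0$ contains a $k$-set $A$. Then $X_0\cup A$ is closed and larger than $X$. It has at most $g$ items outside $Y$, and these can be exchanged for items of $Y^+\setminus Y$. This would be a further step. Hence $|S\setminus X_0|\le g$, and both bounds follow.
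\end{proof}

\subsection{The measurement matrix}

We first estimate $s$ within a constant factor.

\begin{lem}\label{lem:est}
There is a randomized construction of $O((e+d\log n)\log 2d)$ rows for which the following holds with probability $0.999$. For every $S$ and all outcomes allowed in Theorem~\ref{thm:decode}, the outcomes determine a power of two $\sigma<4d$ such that $t:=16u\sigma$ satisfies $s\le t<64us$.
\end{lem}

\begin{proof}
For each power of two $\sigma<4d$, take $N_0=\Theta(e+d\log n)$ pools of density $1/\sigma$, with $N_0>6e$. If $\sigma\ge4s$, a pool meets $S$ with probability at most $1/4$. If $\sigma=1$ or $\sigma\le s/(8u)$, it contains at least $u$ items of $S$ with probability at least $5/6$, by Chebyshev's inequality.

By the Chernoff bound and a union bound over $S$, the corresponding fractions of the pools are at most $1/3$ and at least $2/3$ for every $S$. Output the largest $\sigma$ for which a majority of the outcomes is positive. Then $s/(16u)<\sigma<4s$.
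\end{proof}

The remaining rows form one group for each possible value of $t$. We use the constants
\[
\rho:=\frac{(64u^2)^{-\ell}}{16(k+3)},\qquad
\beta:=\frac14\Big(\frac{\rho}{64u^2}\Big)^{\ell},\qquad
\eta:=\rho^{\ell+1}=\frac{\beta}{4(k+3)},\qquad
\alpha:=\frac{\beta}{2k},
\]
an integer $\gamma\ge\max\{4/\eta,2^{16/\alpha}\}$, and large integer constants $C_1,C_2$. The symbols $\beta$ and $\gamma$ are unrelated to those of Section~\ref{sec:constr}.

\begin{constr}
\caption{The group of rows for a size estimate $t$.}\label{con:dec}
\begin{itemize}
\item \emph{Given:} Integers $n,e,t$.
\item \emph{Output:} A matrix with $O(t^k(e+t\log n))$ rows.
\item \emph{Construction:} Let $q$ be a prime between $C_1t\lceil\log n\rceil$ and twice this number. Put
\[
r:=\lceil\log_qn\rceil,\quad N_1:=C_1tr\le q,\quad N_2:=C_2\lceil\log q\rceil+\lceil e/(\eta N_1)\rceil,\quad Q:=\gamma kt.
\]
Identify each item $x$ with a polynomial $c_x$ over $\F_q$ of degree less than $r$, using the base-$q$ digits of $x-1$. A \emph{position} is a pair $j=(i,i')\in[N_1]\times[N_2]$. There are $N:=N_1N_2$ positions.

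For each position $j$, independently choose a uniformly random map $\varphi_j\colon\F_q\to[Q]$ and a pool $W_j$ of density $\rho/t$. Put $h_j(x):=\varphi_j(c_x(i))$. For every $T\subseteq[Q]$ with $1\le|T|\le k$, include the row $W_j\cup h_j^{-1}(T)$.
\end{itemize}
\end{constr}

In Construction~\ref{con:dec} we have $N\ge C_1C_2t\log n$, $N\ge e/\eta$ and $N=O(e+t\log n)$. Summing over the values of $t$, and adding the rows of Lemma~\ref{lem:est}, gives $O(d^k(e+d\log n))$ rows.

\begin{lem}\label{lem:props}
With probability $0.999$, the following hold for all values of $t$.
\begin{enumerate}
\item[(a)] Suppose $s\ge u$ and $s\le t<64us$. Then $|W_j\cap S|>\ell$ at no more than $2\eta N$ positions. For every $k$-set $A\subseteq S$, we have $|W_j\cap(S\setminus A)|\ge\ell$ at no fewer than $3\beta N/2$ positions.
\item[(b)] If $s\le t$ and $x\notin S$, then $h_j(x)\in h_j(S)$ at no more than $\eta N$ positions.
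\item[(c)] Given any sets $V_j\subseteq[Q]$ with $|V_j|\le kt$, one can compute in time $\poly(t,e,\log n)$ a list that contains every item $x$ for which $h_j(x)\in V_j$ at $\alpha N$ or more positions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $p:=\rho/t$. The first event has probability at most $(sp)^{\ell+1}\le\eta$. Since $\binom{s-k}{\ell}\ge(s/u)^\ell$, the second has probability at least
\[
\binom{s-k}{\ell}p^\ell(1-p)^s\ge\tfrac12(sp/u)^\ell\ge2\beta.
\]
By the Chernoff bound, the claim fails for given $S$ and $A$ with probability $\exp(-\Omega(N))$. There are at most $(n+1)^{t+k}$ choices of $S$ and $A$, so a large $C_2$ suffices.

(b) The polynomial $c_x$ agrees with some $c_y$, $y\in S$, at no more than $tr\le\eta N_1/2$ indices $i$. At the positions with any other index $i$, the events $h_j(x)\in h_j(S)$ are independent and have probability at most $t/Q\le\eta/4$. More than $\eta N/2$ of them occur with probability at most $\exp(-\eta N/12)$. Take a union bound over $S$ and $x$.

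(c) For $i\in[N_1]$, let $P_i$ be the set of all $a\in\F_q$ such that $\varphi_{(i,i')}(a)\in V_{(i,i')}$ for at least $\alpha N_2/2$ values of $i'$. Put $L:=\lceil8kt/\alpha\rceil$. We claim that $|P_i|<L$ for every $i$ and every choice of the sets $V_j$.

We may assume $|V_j|=kt$. For a given $i$, the number of choices of the relevant sets is at most
\[\tbinom{Q}{kt}^{N_2}\le\gamma^{2ktN_2}\le\gamma^{\alpha LN_2/4}.\]
For each choice, the elements of $\F_q$ enter $P_i$ independently, each with probability at most $2^{N_2}\gamma^{-\alpha N_2/2}$. So the claim fails with probability at most
\[
N_1\big(q\,2^{N_2}\gamma^{-\alpha N_2/4}\big)^L\le N_1\big(q\,2^{-3N_2}\big)^L\le q^{1-2L}.
\]
The sum of this bound over $t$ is negligible.

Compute the sets $P_i$ by exhaustive search over $\F_q$. An item $x$ as in (c) has $c_x(i)\in P_i$ for at least $\alpha N_1/2$ indices $i$. There are at most $N_1L$ points $(i,a)$ with $a\in P_i$, and $\alpha N_1/2>\sqrt{rN_1L}$ if $C_1$ is large. Theorem~\ref{thm:GS} therefore lists all such items.
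\end{proof}

\subsection{The decoder}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Assume the conclusions of Lemmas \ref{lem:est} and~\ref{lem:props}. The decoder computes $t$ and from then on uses only the group of rows for this $t$. Let $H_j$ be the family of all $T$ for which the row $W_j\cup h_j^{-1}(T)$ is reported positive. At most $e\le\eta N$ positions contain a corrupted outcome.

Call a position $j$ \emph{sound} if every member of $H_j$ meets $h_j(S)$. An uncorrupted position with $|W_j\cap S|\le\ell$ is sound. So by Lemma~\ref{lem:props}(a), at most $3\eta N$ positions are unsound.

For a $k$-set $A\subseteq S$, call $j$ \emph{complete for $A$} if $h_j(A)\in H_j$. An uncorrupted position with $|W_j\cap(S\setminus A)|\ge\ell$ is complete for $A$, since the corresponding row holds at least $u$ defectives. So at least $\beta N$ positions are complete for $A$. Neither statement depends on the answers inside the gap.

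Let $B$ be a set of at most $k$ items, possibly empty. At position $j$, consider the \emph{residual sets} $T\setminus h_j(B)$ for $T\in H_j$. If none of them is empty, greedily choose a maximal family of pairwise disjoint residual sets. We say that $B$ \emph{passes} at $j$ if some residual set is empty or the chosen family has more than $t$ members. If $B$ passes, put $V_j(B):=\emptyset$. Otherwise let $V_j(B)$ be the union of the chosen family. In the latter case $|V_j(B)|\le kt$, and by maximality $V_j(B)$ meets every residual set. Call $B$ \emph{certified} if it passes at $\beta N/2$ or more positions.

\emph{Claim 1: every certified set meets $S$.} Suppose that $B\cap S=\emptyset$. Consider a sound position at which $h_j(B)\cap h_j(S)=\emptyset$. There, every residual set meets $h_j(S)$, which has at most $t$ elements. So $B$ does not pass at $j$. By Lemma~\ref{lem:props}(b), $B$ passes at no more than $3\eta N+k\eta N=\beta N/4$ positions, and it is not certified.

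\emph{Claim 2: let $B\subseteq A\subseteq S$ with $|A|=k$. If $B$ is not certified, then some $x\in A\setminus B$ satisfies $h_j(x)\in V_j(B)$ at $\alpha N$ or more positions.} There are at least $\beta N/2$ positions that are complete for $A$ and at which $B$ does not pass. At each of them, $h_j(A)\setminus h_j(B)$ is a residual set, so it meets $V_j(B)$. Hence $h_j(x)\in V_j(B)$ for some $x\in A\setminus B$. One item $x$ serves at least a $1/k$ fraction of these positions.

The decoder now runs a recursive search that starts at $B=\emptyset$. If $B$ is certified, it adds $B$ to a family $\cC$. If $B$ is not certified and $|B|<k$, it applies Lemma~\ref{lem:props}(c) to the sets $V_j(B)$, and recurses on $B\cup\{x\}$ for every listed item $x\notin B$. The depth is at most $k$ and each list has polynomial size. So the search takes time $\poly(d,e,\log n)$.

By Claim~1, every member of $\cC$ meets $S$. Fix a $k$-set $A\subseteq S$. By Claim~2, whenever the search reaches an uncertified set $B\subseteq A$, we have $B\ne A$ and the search also reaches a larger subset of $A$. Thus it reaches a certified subset of $A$. Therefore $\cC$ is a certificate family for $S$, and Lemma~\ref{lem:local} completes the proof.
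\end{proof}

\section{Concluding remarks}\label{sec:concl}

For every fixed gap, we have found the order of the optimal number of tests for all thresholds $u\le d/2$, provided that the design tolerates $d\log n$ or more errors. The main problem left open is the noiseless case for intermediate thresholds. There the leading term lies between $d^{g+2}/u^{g+1}$ and $(d^{g+2}/u^g)\log n$. We expect the upper bound to be closer to the truth. The proof of Theorem~\ref{thm:null} spends one added defective on each live row, so a better bound of this kind would have to control many more than $d$ rows with only $d$ defectives. Our results also leave untouched the factor $\log d$ between the known bounds for classical group testing.

Theorems \ref{thm:explicit} and~\ref{thm:decode} assume constant thresholds, and they use different matrices. It would be interesting to find one explicit design that has the number of rows of Theorem~\ref{thm:main} for every $u$, up to polylogarithmic factors, and that can be decoded in sublinear time.

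\end{document}
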